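\documentclass[11pt,letterpaper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\setlist[enumerate]{label={\upshape(\roman*)}}

\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\FF}{\mathbf F}
\newcommand{\LL}{\mathbf L}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cX}{\mathcal X}
\DeclareMathOperator{\NP}{NP}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\gr}{gr}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
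\newtheorem{rem}[lem]{Remark}
\numberwithin{equation}{section}

\title{Newton slopes in non-abelian unramified towers of curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove slope stability theorems for unramified towers of curves in characteristic $p$ with non-abelian $p$-adic Lie Galois group. Over a general curve of any genus and $p$-rank, we compute the new slopes exactly in every tower with powerful Galois group. This answers a question of Cais and Lewis, who considered the group $\Z_p$. Over any curve with simple Jacobian, we show that the slopes in every sufficiently powerful tower are governed by a single finite abelian layer. Finally, we show that the generic curve of given $p$-rank becomes asymptotically ordinary in every torsion-free pro-$p$ tower, including the universal one.
\end{abstract}

\keywords{Iwasawa theory, $p$-adic Lie groups, Newton polygons, $p$-rank strata}
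\subjclass[2020]{11R23, 14L05, 14H10, 14H30}

\maketitle

\section{Introduction}\label{intro}

Let $X$ be a smooth, projective, connected curve over an algebraically closed field $k$ of characteristic $p>0$. Suppose that its genus $g$ and $p$-rank $f$ satisfy $0<f<g$, and put $d:=g-f$. The maximal pro-$p$ quotient $\Pi$ of $\pi_1(X)$ is free of rank $f$ \cite[Theorem 1.9]{Crew}. Thus every pro-$p$ group with at most $f$ generators is the Galois group of an unramified tower over $X$.

Put $W:=W(k)$ and $K_0:=W[1/p]$. For a finite quotient $G$ of $\Pi$, let $X_G\to X$ be the corresponding cover, and let $D_G$ be the summand of $K_0\otimes_W H^1_{\mathrm{crys}}(X_G/W)$ with slopes in $(0,1)$. It has dimension $2d|G|$. The remaining slopes, $0$ and $1$, are counted by the Deuring--Shafarevich formula. We study the Newton polygon $\NP(D_G)$ as $G$ grows.

Cais and Lewis \cite{CL} treated $\Z_p$-towers. They showed that the new slopes at level $n\gg0$ have the form $s_i+b_i/e_n$, where
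$$e_n:=p^{n-1}(p-1).$$
The rational numbers $s_i$ and $b_i$ are left undetermined there, and \cite[Remark 1.4]{CL} raises the question of what happens over generic curves of genus $g$ and $p$-rank $f$. We answer this question, and do so for non-abelian towers.

For a pro-$p$ group $\Gamma$, write $\Gamma^N$ for the closed subgroup generated by $N$-th powers. For an integer $c\ge1$, we call $\Gamma$ {\em $c$-powerful} if $[\Gamma,\Gamma]\subseteq\Gamma^{2p^c}$. The factor $2$ matters only when $p=2$, and the $1$-powerful groups are the {\em powerful} groups of \cite{DDMS}. Examples are abelian pro-$p$ groups and the congruence subgroup of level $2p^c$ in $\mathrm{SL}_N(\Z_p)$. For each $c$, every $p$-adic Lie group has an open torsion-free $c$-powerful subgroup.

Given a powerful quotient $\Gamma$ of $\Pi$, we put $\Gamma_n:=\Gamma^{p^n}$, and write $X_n$ and $D_n$ for the curve and isocrystal attached to $\Gamma/\Gamma_n$. For $b=(b_1,\dots,b_d)\in\Q_{>0}^d$, let $\nu_n(b)$ be the polygon with the $2d$ slopes
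$$
\min\Big\{\frac{b_i}{e_n},\frac12\Big\}\quad\text{and}\quad 1-\min\Big\{\frac{b_i}{e_n},\frac12\Big\},\qquad i=1,\dots,d.
$$
The symbol $\oplus$ applied to polygons denotes the union of their multisets of slopes.

\begin{thm}\label{thm:general}
Put $b^{\mathrm{gen}}:=(2)$ if $d=1$, and $b^{\mathrm{gen}}:=\big(\frac1{d-1},\dots,\frac1{d-1},1\big)$ if $d\ge2$. The moduli stack $\cM_g^f$ of curves of genus $g$ and $p$-rank $f$ has a dense open substack $U$ with the following property. If $X\in U(k)$ and $\Gamma$ is any powerful quotient of $\Pi$, then
$$
\NP(D_n)=\NP(D_{n-1})\oplus\nu_n(b^{\mathrm{gen}})^{\oplus([\Gamma:\Gamma_n]-[\Gamma:\Gamma_{n-1}])}
$$
for every $n$ with $p^n>2$.
\end{thm}

One open set serves for all groups and all levels, and it meets every component of $\cM_g^f$. Our second result concerns individual curves.

\begin{thm}\label{thm:simple}
Suppose that the Jacobian of $X$ is simple. There exist an integer $c\ge1$ and, for each surjection $\overline\chi:\Pi\to\Z/p^c\Z$, a vector $b(\overline\chi)\in\Q_{>0}^d$ with the following property. If $\Gamma$ is a torsion-free $c$-powerful quotient of $\Pi$ of dimension $\delta\ge1$, then
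$$
\NP(D_n)=\NP(D_{n-1})\oplus\bigoplus_{\overline\chi:\,\Gamma\twoheadrightarrow\Z/p^c\Z}\nu_n(b(\overline\chi))^{\oplus p^{\delta(n-c)}}
$$
for every $n\ge c$.
\end{thm}

In particular, the Newton polygons of the entire tower depend only on its abelian layer $X_c\to X$, and not on the Lie algebra of $\Gamma$. The entries of $b(\overline\chi)$ are the $T$-adic slopes of a Hasse--Witt matrix over $k[\![T]\!]$ (Definition \ref{def:b}). Already for $\Gamma=\Z_p$ the theorem shows that the generic Newton polygon of \cite{CL} has only the slopes $0$ and $1$, which is an analogue of the vanishing of Iwasawa's $\mu$-invariant.

\begin{cor}\label{cor:MW}
In the towers of Theorems \ref{thm:general} and \ref{thm:simple}, the multiplicity in $D_n$ of each slope $s\in(0,1)$ is eventually constant. So is the rank of $A(k(X_n))/A(k)$, for each simple non-ordinary abelian variety $A$ over $k$.
\end{cor}

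Call $X$ {\em generic} if its moduli point lies over the generic point of a component of $\cM^f_{g,\overline{\FF}_p}$. For such curves we can dispense with analytic groups altogether.

\begin{thm}\label{thm:generic}
Suppose that $X$ is generic. There are generators $x_1,\dots,x_f$ of $\Pi$ with the following property. If $G$ is any finite quotient of $\Pi$ in which some $x_i$ has order $p^n$, then
$$
\frac1{|G|}\sum_s\min\{s,1-s\}\le\frac{2d+4n}{p^n},
$$
where $s$ runs over the slopes of $X_G$ with multiplicity. Consequently, if $\Gamma$ is a quotient of $\Pi$ that is not topologically generated by torsion elements, then the slope distribution of $X_{\Gamma/N}$ tends to the uniform distribution on $\{0,1\}$ as the open normal subgroup $N$ shrinks to $1$.
\end{thm}

This applies to every nontrivial torsion-free $\Gamma$, and in particular to $\Gamma=\Pi$.

\begin{rem}
Wan \cite[\S5]{Wan} has conjectured that slopes behave regularly in {\em ramified} $p$-adic Lie towers of geometric origin. The slope stability theorems known to us, such as \cite{DWX,RWXY,KMU} in the ramified case and \cite{CL} in the unramified case, concern abelian groups. For non-abelian unramified towers, Cais \cite{ID} constructed the Iwasawa--Dieudonn\'e module on which we rely, and used it to obtain asymptotic formulae for $p$-torsion group schemes.
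\end{rem}

\begin{rem}
We do not prove that the slope distribution converges for every $p$-adic Lie tower over every curve. The convergence theorem of \cite{CL} follows formally from the existence of the Iwasawa--Dieudonn\'e module, and its non-abelian analogue is false for abstract modules, as we see by adapting an example of Boschheidgen \cite{Bos}.

Let $p$ be odd, and let $\Gamma$ be the three-dimensional group generated by $x,y,z$, with $z$ central and $xy=z^{p^c}yx$. Let $M$ be free over $W[\![\Gamma]\!]$ on $m$ and $Fm$, with $F^2m=(x-y)Fm-pm$. Then $F$ is injective on $M/VM$, which over $\Z_p$ would force the slopes to tend to $0$ and $1$. Put $N=p^{n-c}$, and consider an irreducible representation of $\Gamma/\Gamma_n$ in which $z$ has order $p^n$ and $x^N=y^N$. There $(x-y)^N=x^N-y^N=0$, so all the corresponding slopes are $1/2$. These representations make up the fixed proportion $(p-1)/p^{c+1}$ of the regular representation.
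\end{rem}

The difficulty in the non-abelian case is that the irreducible representations have unbounded dimension, so the slope estimates of \cite{CL} are no longer uniform in $n$. In \S\ref{sec:powerful} we show that an irreducible representation of a powerful group is close to a representation of a cyclic group, provided that distance is measured in a suitable norm. In \S\ref{sec:slopes} we prove two perturbation lemmas whose hypotheses do not involve the dimension. Applying them requires non-vanishing in the direction of {\em every} character of $\Pi$. For simple Jacobians this comes from Raynaud's theta divisor (\S\ref{sec:ID}). For general curves it comes from a first-order calculation at a nodal curve (\S\ref{sec:nodal}).

\section{Iwasawa--Dieudonn\'e modules}\label{sec:ID}

Let $\Lambda:=W[\![\Pi]\!]$, with augmentation ideal $I$. Let $\varphi$ be the automorphism of $\Lambda$ that is the Frobenius on $W$ and fixes $\Pi$. For a finite quotient $G$ of $\Pi$, let $M_G$ be the contravariant Dieudonn\'e module of the local--local part of the $p$-divisible group of the Jacobian of $X_G$. Then $M_G[1/p]=D_G$, and $M_G/VM_G$ is the summand $H^1(X_G,\cO)^{\mathrm{nil}}$ on which $F$ is nilpotent. We write $M_X$ for this module when $G=1$.

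\begin{thm}[Cais]\label{thm:ID}
The inverse limit $M:=\varprojlim M_G$ under the trace maps is a free left $\Lambda$-module of rank $2d$. For every $G$, projection gives an isomorphism $W[G]\otimes_\Lambda M\simeq M_G$ compatible with $F$ and $V$.
\end{thm}

\begin{proof}
See \cite[Theorem B (i)]{ID}, which allows arbitrary first countable pro-$p$ groups.
\end{proof}

Let $\cA$ be a simple factor of $\Q_p[G]$, and put $\cB:=K_0\otimes_{\Q_p}\cA$. Write $\rho:\Lambda\to\cB$ for the natural map, and set $M_\cA:=\cB\otimes_\Lambda M$. Theorem \ref{thm:ID} gives a decomposition of $F$-isocrystals
\begin{equation}\label{eq:decomp}
D_G=\bigoplus_\cA M_\cA.
\end{equation}
Each $\cA$ is stable under the involution $x\mapsto x^{-1}$ of $\Q_p[G]$, because every character of $G$ is conjugate over $\Q_p$ to its dual. By Poincar\'e duality, the slopes of each $M_\cA$ are therefore symmetric under $s\mapsto1-s$.

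Choose a basis of $M_X$ whose last $d$ vectors lie in $VM_X$, and lift it to a basis $m_1,\dots,m_{2d}$ of $M$ whose last $d$ vectors lie in $VM$. The matrix whose rows express the $Fm_i$ then has the form
\begin{equation}\label{eq:block}
\begin{pmatrix}A&A'\\ pA''&pA'''\end{pmatrix}
\end{equation}
with $d\times d$ blocks over $\Lambda$. Counting dimensions at each finite level shows that $m_1,\dots,m_d$ is a basis of $M/VM$ over $k[\![\Pi]\!]$.

From now on, a {\em character} means a continuous surjection $\chi:\Pi\to\Z_p$. It defines a map $\Lambda\to W[\![T]\!]$, written $a\mapsto a_\chi$, which sends $x\in\Pi$ to $(1+T)^{\chi(x)}$.

\begin{defn}\label{def:b}
Put $H_\chi:=k[\![T]\!]\otimes_\Lambda M/VM$. This is a free $k[\![T]\!]$-module of rank $d$, on which $F$ has matrix $A_\chi\bmod p$. If $F$ is injective on $H_\chi$, we let $b(\chi)$ be the vector of $T$-adic slopes of the difference module $H_\chi[1/T]$, in increasing order. Here $\varphi(T)=T$. The slopes are positive, since $F$ is nilpotent modulo $T$.
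\end{defn}

Let $\pi$ be the $\Z/p^n\Z$-cover of $X$ defined by $\chi$. For $r\le p^n$, put $\LL_r:=\pi_*\FF_p/T^r$ and $\cL_r:=\LL_r\otimes_{\FF_p}\cO_X$. Thus $\LL_r$ is a rank one local system over $\FF_p[T]/T^r$ with monodromy $(1+T)^{\pm\chi}$; the sign will play no role. Since $H^1$ is right exact on coherent sheaves,
\begin{equation}\label{eq:Hchi}
H_\chi/T^rH_\chi\simeq H^1(X,\cL_r)^{\mathrm{nil}}.
\end{equation}
Let $B:=F_*\cO_X/\cO_X$ be the bundle of locally exact differentials, formed using the absolute Frobenius. Tensoring its defining sequence with $\LL_r$ gives a semilinear isomorphism
\begin{equation}\label{eq:B}
H_\chi/(F,T^r)H_\chi\simeq H^1(X,B\otimes\cL_r).
\end{equation}
We use two results of Raynaud \cite[\S4.1]{Ray}. First, the pairing $B\otimes B\to\Omega^1_X$ given by $(du,dv)\mapsto\mathcal C(u\,dv)$ is perfect, where $\mathcal C$ is the Cartier operator. Second, the Jacobian $J$ of $X$ contains a divisor $\Theta$ such that $B\otimes L$ has no cohomology for $L\notin\Theta$.

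\begin{lem}\label{lem:mu}
If $J$ is simple, then $F$ is injective on $H_\chi$ for every character $\chi$.
\end{lem}

\begin{proof}
The $\cL_r$ define a line bundle $\cL$ on $X_{k[\![T]\!]}$, hence a map $\iota:\Spec k[\![T]\!]\to J$. It is a homomorphism from the formal multiplicative group. It is nonzero, as its derivative is up to sign the class of $\chi\bmod p$ in $H^1(X,\cO_X)$. The closure of its image is therefore irreducible, of positive dimension, and stable under addition. So it is a nonzero abelian subvariety, and equals $J$. Thus the generic point of $\iota$ avoids $\Theta$, and $H^1(X_{k[\![T]\!]},B\otimes\cL)$ has finite length. By \eqref{eq:B}, so does $H_\chi/FH_\chi$.
\end{proof}

Now suppose that the $a$-number $a(X):=\dim M_X/(F,V)M_X$ is $1$. For $m\in H_\chi$ outside $(F,T)H_\chi$, the elements $m,Fm,\dots,F^{d-1}m$ form a basis, and
\begin{equation}\label{eq:alpha}
F^dm=\sum_{j=0}^{d-1}\alpha_jF^jm\qquad\text{with }\alpha_j\in Tk[\![T]\!].
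\end{equation}
In particular, $H_\chi/FH_\chi\simeq k[\![T]\!]/(\alpha_0)$.

\begin{lem}\label{lem:square}
If $a(X)=1$, then $T^2$ divides $\alpha_0$.
\end{lem}

\begin{proof}
By \eqref{eq:B}, we must show that the connecting map $H^0(X,B)\to H^1(X,B)$ of the extension $0\to B\to B\otimes\cL_2\to B\to0$ vanishes. It is cup product with a class $\xi\in H^1(X,\cO_X)$ satisfying $F\xi=\xi$. The space $H^0(X,B)$ is spanned by one form $du$, so by Serre duality it suffices to show that $\langle\xi,\mathcal C(u\,du)\rangle=0$. The form $\mathcal C(u\,du)$ is $0$ if $p>2$, and is $du$ if $p=2$. In either case it is killed by $\mathcal C$, so it is orthogonal to $F\xi$.
\end{proof}

\begin{defn}\label{def:good}
We say that $X$ is {\em good} if $a(X)=1$ and, for every character $\chi$, we have $\ord_T\alpha_0=2$ and, when $d\ge2$, also $\ord_T\alpha_1=1$.
\end{defn}

\begin{rem}\label{rem:good}
The condition on $\alpha_0$ says that $\dim H_\chi/(F,T^3)H_\chi=2$. For $d\ge2$, Lemma \ref{lem:square} gives $F^{2d-2}m\equiv\varphi^{d-2}(\alpha_1)F^{d-1}m\bmod T^2$. So the condition on $\alpha_1$ says that $F^{2d-2}\ne0$ on $H_\chi/T^2H_\chi$. Both conditions are thus independent of $m$. By \eqref{eq:Hchi}, goodness amounts to finitely many rank conditions on the coherent cohomology of the $\Z/p^2\Z$-covers of $X$.
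\end{rem}

\section{Representations of powerful groups}\label{sec:powerful}

Fix $c\ge1$. Put $c':=c$ if $p$ is odd and $c':=c+1$ if $p=2$. Set $\kappa:=\frac25p^{c'}$, so that
\begin{equation}\label{eq:kappa}
1<\kappa<p^c\qquad\text{and}\qquad2\kappa<p^{c'}.
\end{equation}

\begin{lem}\label{lem:power}
Let $G$ be a finite $c$-powerful $p$-group of exponent $p^n$, with $n\ge c$. Then $\psi(x):=x^{p^{n-c}}$ defines a homomorphism from $G$ to its center.
\end{lem}

\begin{proof}
Write $G_i:=G^{p^i}$. By \cite[Theorem 2.7]{DDMS} we have $[G_i,G]\subseteq G_{i+1}$ and $G_i^{p^j}=G_{i+j}$. Hence the lower central series satisfies $C^i\subseteq G_{c'+i-2}$ for $i\ge2$. Put $j:=n-c$. By the Hall--Petrescu formula \cite[III.9.4]{Hup}, $(xy)^{p^j}\equiv x^{p^j}y^{p^j}$ modulo $(C^2)^{p^j}\prod_{l=1}^j(C^{p^l})^{p^{j-l}}$. This subgroup lies in $G_n=1$, since $c'+p^l-l-2\ge c$ for $l\ge1$. So $\psi$ is a homomorphism. Its kernel contains $G_c$, hence $[G,G]$. Therefore $y\psi(x)y^{-1}=\psi(yxy^{-1})=\psi(x)$.
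\end{proof}

We write norms additively. Thus a {\em norm} on a $K_0$-vector space is a function $w$ with values in $\mathbf R\cup\{\infty\}$, finite away from $0$, such that $w(x+y)\ge\min\{w(x),w(y)\}$ and $w(\lambda x)=\ord_p(\lambda)+w(x)$. An {\em algebra norm} on $\cB$ satisfies in addition $w(1)=0$, $w(ab)\ge w(a)+w(b)$ and $w\circ\varphi=w$.

Call $u\in\cB^\times$ {\em pure} if $w(u^{-1})=-w(u)$. In that case $w(ua)=w(au)=w(u)+w(a)$ for all $a$, and $u+u'$ is pure whenever $w(u')>w(u)$.

The filtration in the next proof is modeled on those of Lazard \cite{Laz} and Schneider--Teitelbaum \cite{ST}, with weights adapted to the given representation.

\begin{thm}\label{thm:norm}
Let $\cA$, $\cB$ and $\rho$ be as in \S\ref{sec:ID}. Suppose that $G:=\rho(\Pi)$ is $c$-powerful of exponent $p^n$, with $n\ge c$, and put $\epsilon:=1/e_n$. There exist $\gamma\in G$, a character $\chi$, and an algebra norm $w$ on $\cB$ such that:
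\begin{enumerate}
\item the homomorphisms $\psi\circ\rho$ and $\chi\bmod p^c$ have the same kernel;
\item $\gamma-1$ is pure, and $w(\gamma-1)=\epsilon$;
\item $w\big(\rho(a)-a_\chi(\gamma-1)\big)\ge\kappa\epsilon$ for all $a\in\Lambda$.
\end{enumerate}
\end{thm}

\begin{proof}
The center of $\cA$ is a field, so $\psi(G)$ is cyclic of order $p^c$. Choose $\gamma$ such that $\psi(\gamma)$ generates it. Since $\Pi$ is free, there is a character $\chi$ with
\begin{equation}\label{eq:chi}
\gamma^{-\chi(x)}\rho(x)\in\ker\psi\qquad\text{for all }x\in\Pi.
\end{equation}
This gives (i). The central element $\gamma^{p^{n-1}}$ is a primitive $p$-th root of unity, so $\Z_p[\gamma]\simeq\Z_p[\mu_{p^n}]$.

Let $\cO\subset\cA$ be the $\Z_p$-span of $G$. Assign the weight $1$ to $p$, the weight $\epsilon$ to $\gamma-1$, and the weight $\kappa\epsilon$ to $h-1$ for each $h\in\ker\psi$. Let $\cO^s$ be the $\Z_p$-span of the words in these elements of total weight at least $s$. The $\cO^s$ form a multiplicative filtration by open ideals, with a discrete set of jumps and $\cO^0=\cO$. They tend $p$-adically to zero, because the generators lie in the radical of $\cO$. The graded ring $\gr\cO$ is generated over $\FF_p$ by the classes of the generators, each taken in its assigned degree.

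We claim that $\gr\cO$ is commutative. For any $x\in G$ we have $x-1\in\cO^\epsilon$. The congruence
\begin{equation}\label{eq:binom}
(1+Y)^p-1\equiv Y^p\pmod{pY\Z[Y]}
\end{equation}
and the inequality $p^i(p-1)\epsilon\le1$ for $i<n$ show inductively that $x^{p^i}-1\in\cO^{p^i\epsilon}$ for $i\le n$. For $i>n$ this holds trivially. Every commutator in $G$ is a product of $p^{c'}$-th powers, so $xy-yx\in\cO^{p^{c'}\epsilon}$ for all $x,y\in G$. The claim follows, as $p^{c'}\epsilon>2\kappa\epsilon$.

Next, $\gr\cO$ is finite over the subring generated by the class of $p$. Indeed, $(\gamma-1)^{e_n}$ is $p$ times a unit of $\Z_p[\gamma]$, so the class of $\gamma-1$ is integral over this subring. For $i<n-c$ we have $p^i(p-1)\kappa\epsilon<1$ by \eqref{eq:kappa}. So for $h\in\ker\psi$ and $i\le n-c$, \eqref{eq:binom} shows that $h^{p^i}-1$ and $(h-1)^{p^i}$ have the same class in degree $p^i\kappa\epsilon$. As $h^{p^{n-c}}=1$, the class of $h-1$ is nilpotent.

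It follows that $\cO^s=p\cO^{s-1}+\cO^{>s}$ for all large $s$. Iterating, we get $\cO^s=p\cO^{s-1}$ for all large $s$. For any real $s$, the lattice $\cB^s:=W\otimes p^{-j}\cO^{s+j}$ is therefore independent of $j\gg0$. We have $\cB^s\cB^t\subseteq\cB^{s+t}$, $p\cB^s=\cB^{s+1}$ and $\cO^s\subseteq\cB^s$. So $w(a):=\sup\{s:a\in\cB^s\}$ is an algebra norm.

By construction $w(\gamma-1)\ge\epsilon$. Also $(\gamma-1)^{-1}\in p^{-1}(\gamma-1)^{e_n-1}\Z_p[\gamma]$ has norm at least $-\epsilon$. This proves (ii). Finally, (iii) holds for $a\in\Pi$ by \eqref{eq:chi}, and hence for all $a$ by linearity and continuity.
\end{proof}

Note that (ii) and (iii) imply
\begin{equation}\label{eq:I2}
w(\rho(a))\ge\epsilon\ \text{ for }a\in I,\qquad w\big(\rho(a)-a_\chi(\gamma-1)\big)\ge(1+\kappa)\epsilon\ \text{ for }a\in I^2.
\end{equation}

\section{Newton polygons}\label{sec:slopes}

We use the following description of slopes. If $x\ne0$ lies in the part of slope $s$ of an $F$-isocrystal, then $w(F^lx)-ls$ is bounded for $l\in\Z$, for any norm $w$.

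Our first lemma extends the usual rule for reading slopes from a twisted polynomial \cite[Chapter 14]{Ked} to non-commutative coefficients. Fix an algebra norm $w$ on $\cB$.

\begin{lem}\label{lem:poly}
Let $N$ be a $\cB$-module with a bijective $\varphi$-semilinear map $F$. Suppose that $m,Fm,\dots,F^{r-1}m$ is a basis, and that $\sum_{j=0}^rc_jF^jm=0$ with $c_j\in\cB$. Let $s$ be a real number that is not a slope of $N$. Suppose that for some $i$ the coefficient $c_i$ is pure, and
$$w(c_j)+js>w(c_i)+is\qquad\text{for all }j\ne i.$$
Then exactly $(r-i)\dim\cA$ slopes of $N$ are less than $s$.
\end{lem}

\begin{proof}
Write $N=N^-\oplus N^+$ for the $\cB$-stable decomposition into slopes less than and greater than $s$. For $\lambda\in\Hom_\cB(N,\cB)$ and $l\in\Z$, put $u_l:=w(\lambda(F^lm))-ls$. We have $\sum_j\varphi^l(c_j)\lambda(F^{l+j}m)=0$. Hence
\begin{equation}\label{eq:minprinciple}
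\text{if $u_{l+i}<\infty$, then $u_{l+j}<u_{l+i}$ for some $0\le j\le r$.}
\end{equation}

Suppose that $\lambda$ kills $N^-$, so that $u_l\to\infty$ as $l\to\infty$. If $\lambda$ also kills $F^lm$ for $0\le l<i$, then $\lambda=0$. Otherwise $\min_{l\ge0}u_l$ would be finite and attained at some $l\ge i$, contradicting \eqref{eq:minprinciple}. As $\cB$ is semisimple, we get $\dim N^+=\dim\Hom_\cB(N^+,\cB)\le i\dim\cA$.

Similarly, suppose that $\lambda$ kills $N^+$ and kills $F^lm$ for $i\le l<r$. Then $u_l\to\infty$ as $l\to-\infty$, and considering $\min_{l<r}u_l$ shows that $\lambda=0$. So $\dim N^-\le(r-i)\dim\cA$. The two bounds add up to $\dim N$, so both are equalities.
\end{proof}

We apply this to a single relation in $M$, in the spirit of Oort's Cayley--Hamilton method \cite{Oort}.

\begin{thm}\label{thm:good}
Suppose that $X$ is good, and that the image of $\Pi$ in $\cA$ is powerful of exponent $p^n>2$. Then $\NP(M_\cA)=\nu_n(b^{\mathrm{gen}})^{\oplus\dim\cA}$.
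\end{thm}

\begin{proof}
Choose $m\in M$ with nonzero image in $M_X/(F,V)M_X$. The $F^jm$ with $0\le j<d$ give a basis of $M_X/VM_X$. The $V^jm$ with $0\le j<d$ give a basis of $M_X/FM_X$, which $V$ identifies with $VM_X/pM_X$. By Nakayama's lemma, $V^dm,\dots,Vm,m,\dots,F^{d-1}m$ is a $\Lambda$-basis of $M$. Write
\begin{equation}\label{eq:relation}
F^dm=\sum_{j=0}^{d-1}a_jF^jm+\sum_{j=1}^da_{-j}V^jm.
\end{equation}
Reducing to $M_X/VM_X$ and to $M_X/FM_X$ shows that $a_j\in p\Lambda+I$ for $|j|<d$. For $j\ge0$ and any character $\chi$, the reduction of $(a_j)_\chi$ modulo $p$ is the series $\alpha_j$ of \eqref{eq:alpha}. Lemma \ref{lem:square}, applied to the $f$ characters dual to a basis of $\Pi$, gives $a_0\in p\Lambda+I^2$.

Apply Theorem \ref{thm:norm} with $c=1$, and note that $\epsilon\le\frac12$. By that theorem, \eqref{eq:I2} and the goodness of $X$, we have the following.
\begin{itemize}
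\item $w(\rho(a_j))\ge\epsilon$ for $|j|<d$, and $w(\rho(a_{-d}))\ge0$.
\item If $d\ge2$, then $\rho(a_1)$ is pure of norm $\epsilon$.
\item $w(\rho(a_0))\ge2\epsilon$. If $\epsilon<\frac12$, then $\rho(a_0)$ is pure of norm $2\epsilon$.
\end{itemize}

Substitute $V=pF^{-1}$ in \eqref{eq:relation}, and fix an irrational $s\in(0,\frac12)$. To a term $c_jF^jm$ of the resulting relation in $M_\cA$, attach the number $w(c_j)+js$. For $j=d$ this is $ds$, and for $j=-d$ it exceeds $ds$. If $d\ge2$, it is $\epsilon+s$ for $j=1$, and it exceeds $\epsilon+s$ for all other $j$ with $0<|j|<d$. Hence, for $d\ge2$, the minimum is attained only at
$$
j=d\ \text{ if }s<\frac\epsilon{d-1},\qquad j=1\ \text{ if }\frac\epsilon{d-1}<s<\epsilon,\qquad j=0\ \text{ if }s>\epsilon.
$$
For $d=1$, it is attained only at $j=1$ if $s<2\epsilon$, and only at $j=0$ if $s>2\epsilon$. In every case the coefficient at the minimum is pure. Lemma \ref{lem:poly}, with generator $F^{-d}m$, shows that exactly $(d-j)\dim\cA$ slopes are less than $s$. This determines the slopes below $\frac12$, and symmetry determines the rest.
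\end{proof}

For arbitrary $a$-number we use the Hasse--Witt matrix instead of a single relation.

\begin{lem}\label{lem:perturb}
Let $(N,F)$ be an $F$-isocrystal with a norm $w$ and an orthogonal decomposition $N=N_1\oplus\dots\oplus N_t\oplus N_\infty$. Let $F_0$ be a $\varphi$-semilinear map which vanishes on $N_\infty$, preserves each $N_i$, and satisfies $w(F_0x)=w(x)+s_i$ on $N_i$. Suppose that there is $\eta>\max s_i$ with $w(Fx-F_0x)\ge w(x)+\eta$ for all $x\in N$. Then the smallest $\dim N-\dim N_\infty$ slopes of $N$ are the $s_i$, with multiplicities $\dim N_i$.
\end{lem}

\begin{proof}
List the $s_i$ with these multiplicities as $\sigma_1\le\dots\le\sigma_r$. Fix $s=\sigma_j$. Decompose vectors as $x=x'+x''$, where $x'$ is the component in the sum of the $N_i$ with $s_i\le s$. If $x\ne0$ and $w(x')\le w(x'')$, then
$$w(F_0x')\le w(x)+s<w(Fx-F_0x').$$
So $Fx$ satisfies the same condition, and $w(Fx)\le w(x)+s$. By iteration, the subspace $x''=0$ meets the part of $N$ of slope greater than $s$ trivially. Thus the $j$-th slope of $N$ is at most $\sigma_j$.

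On the other hand, choose an orthogonal basis of $N$ adapted to the decomposition. Then $F$ raises the norm of a basis vector in $N_i$ by $s_i$, and of one in $N_\infty$ by at least $\eta$. So $\wedge^rF$ raises the induced norm by at least $\sigma_1+\dots+\sigma_r$. The sum of the first $r$ slopes is therefore at least this number, and all our inequalities are equalities.
\end{proof}

\begin{thm}\label{thm:local}
Let $X$ be arbitrary, and let $\chi_0$ be a character such that $F$ is injective on $H_{\chi_0}$. There is $c_0\ge1$ with the following property. Let $n\ge c\ge c_0$, and let $(\cA,\gamma,\chi,w)$ satisfy the conclusions of Theorem \ref{thm:norm}, with $\chi\equiv\chi_0\bmod p^{c_0}$. Then $\NP(M_\cA)=\nu_n(b(\chi_0))^{\oplus\dim\cA}$.
\end{thm}

\begin{proof}
We use the Dieudonn\'e--Manin classification over $k(\!(T)\!)$ \cite[Appendix B]{Lau}. It provides a basis of $H_{\chi_0}[1/T]$ in which the matrix $A_0$ of $F$ is a sum of cyclic blocks
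$$y_1\mapsto y_2\mapsto\dots\mapsto y_r\mapsto T^ay_1.$$
Such a block contributes $r$ entries $a/r$ to $b(\chi_0)$. Lift the change of basis matrix and its inverse to matrices $E$ and $E'$ over $W[\![T]\!][1/T]$. With $A$ as in \eqref{eq:block}, we then have $EE'\equiv1$ and $\varphi(E)A_{\chi_0}E'\equiv A_0$ modulo $p$. Below, $C$ denotes various constants depending only on these choices, and the norm of a matrix is the minimum of the norms of its entries.

Substitute $T=\gamma-1$, and put $\theta:=p^{c_0}/3$. Then $\theta\le\min\{\kappa,p^{c_0},e_n\}$. Since $A_\chi\equiv A_{\chi_0}$ modulo $(p,T^{p^{c_0}})$, Theorem \ref{thm:norm} gives $w(\rho(A)-A_{\chi_0})\ge\theta\epsilon$. Also $w(EE'-1)\ge(\theta-C)\epsilon$. So for large $c_0$ the matrix $E$ is invertible over $\cB$, and
$$
w(E^{\pm1})\ge-C\epsilon,\qquad w\big(\varphi(E)\rho(A)E^{-1}-A_0\big)\ge(\theta-C)\epsilon.
$$
Use $E$ to change the first $d$ basis vectors of $M_\cA$. The matrix of $F$ becomes
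$$
\begin{pmatrix}\varphi(E)\rho(A)E^{-1}&\varphi(E)\rho(A')\\ p\rho(A'')E^{-1}&p\rho(A''')\end{pmatrix}.
$$

Denote the new basis by $m_i'$, and norm $M_\cA$ by $w(\sum x_im_i'):=\min_i(w(x_i)+w_i)$. Here $w_i:=(l-1)a\epsilon/r$ if $m'_i$ is the $l$-th vector of a block of type $(a,r)$, and $w_i:=\frac12$ for $i>d$. Let $F_0$ be the semilinear map with matrix $\mathrm{diag}(A_0,0)$. As $\gamma-1$ is pure, $F_0$ raises norms by exactly $a\epsilon/r$ on the $\cB$-span of such a block. The map $F-F_0$ raises norms by at least
$$\min\{\theta\epsilon,\tfrac12\}-C\epsilon\ge(\tfrac12\theta-C)\epsilon.$$
For large $c_0$ this exceeds every $a\epsilon/r$. Lemma \ref{lem:perturb} then gives the lower half of the slopes, and symmetry gives the upper half.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:simple}]
By Lemma \ref{lem:mu}, Theorem \ref{thm:local} applies to every character. The space of characters is compact, so it is covered by finitely many of the congruence classes $\chi_0\bmod p^{c_0}$. Let $c$ be the largest of the $c_0$ involved.

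If $\chi$ lies in the class of $\chi_0$, then $b(\chi)=b(\chi_0)$. To see this, take the representation $x\mapsto\zeta^{\chi(x)}$, with $\gamma=\zeta$ a root of unity of large $p$-power order, and apply Theorem \ref{thm:local} both at $\chi_0$ and at $\chi$. Moreover $b(u\chi)=b(\chi)$ for $u\in\Z_p^\times$, by the substitution $T\mapsto(1+T)^u-1$. So $b(\chi)$ depends only on the kernel of $\overline\chi:=\chi\bmod p^c$, and we denote it by $b(\overline\chi)$.

The group $\Gamma$ is uniform, so $[\Gamma:\Gamma_n]=p^{\delta n}$ \cite[Chapter 4]{DDMS}. By Lemma \ref{lem:power}, $\psi$ identifies $\Gamma/\Gamma_c$ with the central subgroup $\Gamma_{n-c}/\Gamma_n$ of $\Gamma/\Gamma_n$. The eigenspaces of this subgroup in $\overline\Q_p[\Gamma/\Gamma_n]$ are thus indexed by $\Hom(\Gamma,\Z/p^c\Z)$, and each has dimension $p^{\delta(n-c)}$.

The eigenspaces indexed by surjections make up the simple factors $\cA$ of $\Q_p[\Gamma/\Gamma_n]$ in which $\Gamma$ has exponent $p^n$. The other simple factors contribute $D_{n-1}$ to \eqref{eq:decomp}. Let $\cA$ be of the first kind, with character $\chi$ as in Theorem \ref{thm:norm}. By part (i) of that theorem, every index $\overline\chi$ occurring in $\cA$ has the same kernel as $\chi\bmod p^c$. So $\NP(M_\cA)=\nu_n(b(\overline\chi))^{\oplus\dim\cA}$ by Theorem \ref{thm:local}. Summing over $\cA$ gives the formula.
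\end{proof}

\section{Nodal curves}\label{sec:nodal}

It remains to show that a general curve is good. We do this by a characteristic $p$ version of the classical variation formulae for period matrices \cite[Chapter III]{Fay}.

Let $Y$ be a stable curve whose normalization $C$ has $p$-rank $0$. Let $\LL$ be a rank one local system over $\FF_p[T]/T^r$ on $Y$, with monodromy group of $p$-power order. It is trivial on $C$, so it is given by a gluing unit at each node. A deformation $\cX$ of $Y$ over a complete local $k$-algebra $R$ has the same fundamental group as $Y$, and the fundamental group of each geometric fiber surjects onto this group \cite[Expos\'e X]{SGA1}. In particular, $\LL$ extends to $\cX$. Define
$$
\cH(\cX):=\coker\big(R\otimes_{\FF_p}H^1_{\text{\'et}}(\cX,\LL)\to H^1(\cX,\LL\otimes\cO_\cX)\big).
$$
This module carries a Frobenius $F$, and its formation commutes with local base change. By the Artin--Schreier sequence, we have divided by the span of the $F$-fixed classes. Hence $\cH(Y)=H^1(C,\cO_C)\otimes\FF_p[T]/T^r$.

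Fix a local parameter $z_P$ at each $P\in C$, and let $v_P\in H^1(C,\cO_C)$ be the class of the principal part $1/z_P$. For a regular differential $\omega$, put $\omega(P):=\langle v_P,\omega\rangle=(\omega/dz_P)(P)$.

We use two kinds of deformation over $k[\tau]/\tau^2$, each trivial away from one point. The {\em smoothing} of a node with branches $P,Q$ has local equation $z_Pz_Q=\tau$. The {\em Schiffer variation} at a smooth point $P$ reglues the formal disc at $P$ by $z_P\mapsto z_P+\tau/z_P$.

Suppose that $y\in H^1(C,\cO_C)$ satisfies $Fy=0$. Represent $y$ by an ad\`ele $\tilde y$, and write $\tilde y^p=h+u$, with $h$ a rational function and $u$ an integral ad\`ele. Then $\omega_y:=du=-dh$ is a regular exact differential. It vanishes only if $h$ and $u$ are $p$-th powers, in which case $y=0$.

\begin{lem}\label{lem:variation}
Let $y$ be as above, and lift $y\otimes1$ arbitrarily to $\cH(\cX)$.
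\begin{enumerate}
\item If $\cX$ is the smoothing of a node with branches $P,Q$ and gluing unit $\beta$, then
$$Fy=-\tau\big(\beta\,\omega_y(P)v_Q+\beta^{-1}\omega_y(Q)v_P\big).$$
\item If $\cX$ is the Schiffer variation at $P$, then $Fy=-\tau\,\omega_y(P)v_P$.
\end{enumerate}
\end{lem}

\begin{proof}
The group $H^1(\cX,\LL\otimes\cO_\cX)$ is a quotient of the ad\`eles of $C$ tensored with $\FF_p[\tau,T]/(\tau^2,T^r)$. We divide by the rational sections and by the formal local sections at all points of $\cX$. Since $F$ kills $\tau$, the choice of lift is irrelevant, and $Fy$ is the class of $u$. A constant supported at a single point of $C$ is a multiple of an $F$-fixed class, so it vanishes in $\cH(\cX)$. Thus only the components of $u$ at the deformed point contribute.

In case (i), the local sections $z_P$ and $z_Q$ give the ad\`eles $(z_P,\beta\tau/z_Q)$ and $(\tau/z_P,\beta z_Q)$. For $j\ge2$, the sections $z_P^j$ and $z_Q^j$ give $(z_P^j,0)$ and $(0,\beta z_Q^j)$. So only the linear terms of $u$ contribute, through the relations $(z_P,0)=-\tau\beta v_Q$ and $(0,z_Q)=-\tau\beta^{-1}v_P$.

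In case (ii), the local sections are topologically spanned by $1$, $z_P+\tau/z_P$ and the $z_P^j$ with $j\ge2$. Again only the linear term contributes, through the relation $z_P=-\tau v_P$.
\end{proof}

\begin{lem}\label{lem:anumber}
For $d\ge2$, the generic point of every component of $\cM_d^0$ has $a$-number $1$.
\end{lem}

\begin{proof}
The closure of the component in $\overline\cM_d$ contains a chain $Y$ of supersingular elliptic curves $E_1,\dots,E_d$ (\cite[Lemma 2.5]{FvdG}, \cite[Corollary 3.6]{AP}). Let $\cX/R$ be its universal deformation, and let $t_j=0$ be the locus where the node $E_j\cap E_{j+1}$ persists. The elements $t_1,\dots,t_{d-1}$ are part of a regular system of parameters of $R$.

Take $\LL=\FF_p$, so that $\cH:=\cH(\cX)=H^1(\cX,\cO)$. Let $\Phi:\cH^{(p)}\to\cH$ be the linearization of $F$. Choose a basis of $\cH$ lifting generators $y_j$ of the $H^1(E_j,\cO)$. It suffices to show that the adjugate $\adj(\Phi):\cH\to\cH^{(p)}$ is nonzero at every point where $t_1\cdots t_{d-1}\ne0$.

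Over $R/t_j$ there is an $F$-stable splitting $\cH/t_j\cH=\cH_j'\oplus\cH_j''$, coming from the two sides of the node, with $\cH_j'$ on the side of $E_1$. For $i<j$ we have $\cH_i'\subseteq\cH_j'$ modulo $(t_i,t_j)$. We claim that $y_1$ has a lift $v\in\cH$ lying in $\cH_j'$ modulo $t_j$ for every $j$. Indeed, suppose that $v$ has this property for all $i<j$. Its component in $\cH_j''$ is then divisible by $t_1\cdots t_{j-1}$, and we subtract from $v$ a lift of this component with the same divisibility. Dually, the coordinate function of $y_d$ lifts to a linear form $\lambda$ on $\cH$ that kills every $\cH_j'$.

Put $\Delta:=\lambda^{(p)}(\adj(\Phi)v)\in R$. Modulo $t_j$ the adjugate respects the splitting, so $t_1\cdots t_{d-1}$ divides $\Delta$. Choose an arc $R\to k[\![\tau]\!]$ tangent to the sum of the $d-1$ smoothings. By Lemma \ref{lem:variation}, along this arc $\Phi\equiv\tau\Phi_1\bmod\tau^2$, where $\Phi_1$ is tridiagonal with all entries next to the diagonal nonzero. The corner entries of $\adj(\Phi_1)$ are then nonzero, so $\Delta$ has order exactly $d-1$ on the arc. Hence $\Delta$ is a unit multiple of $t_1\cdots t_{d-1}$.
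\end{proof}

Now let $C$ be a smooth connected curve of genus $d$, $p$-rank $0$ and $a$-number $1$. Choose $m$ so that $m,Fm,\dots,F^{d-1}m$ is a basis of $H^1(C,\cO_C)$, and let $\omega_0,\dots,\omega_{d-1}$ be the dual basis of differentials. Choose distinct points $P_1,Q_1,\dots,P_f,Q_f$ at which $\omega_0$ does not vanish. If $d\ge2$, we also require that $\omega_1/\omega_0$ take different values at $P_i$ and $Q_i$, for each $i$.

Let $Y$ be obtained from $C$ by identifying $P_i$ with $Q_i$ for all $i$. Its pro-$p$ fundamental group $\Pi_Y$ is free on the loops $x_1,\dots,x_f$ through the nodes. Let $\cX/R$ be its universal deformation.

\begin{thm}\label{thm:deform}
The reduced locus of fibers of $p$-rank $f$ in $\Spec R$ is the spectrum of a regular quotient $R'$ of $R$. The geometric generic fiber over $R'$ is smooth and good, and specialization identifies its pro-$p$ fundamental group with $\Pi_Y$.
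\end{thm}

\begin{proof}
Let $\chi$ be a character of $\Pi_Y$. Let $\LL=\LL_3$ be the associated local system, and put $\cH:=\cH(\cX)$. Lift $m\otimes1$ to $m\in\cH$. By Nakayama's lemma, the $3d$ elements $T^lF^jm$, with $0\le l<3$ and $0\le j<d$, generate $\cH$ over $R$.

They form a basis. Indeed, $\dim H^1_{\text{\'et}}(\cX,\LL)=3(f-1)+\dim H^0(\cX,\LL)$, since $\Pi_Y$ is free of rank $f$. By Riemann--Roch, $H^1(\cX,\LL\otimes\cO)$ has generic rank at least $3(g-1)+\dim H^0(\cX,\LL)$. So $\cH$ has generic rank at least $3d$. We may thus write uniquely
$$
F^dm=\sum_{j=0}^{d-1}(\alpha_{j0}+\alpha_{j1}T+\alpha_{j2}T^2)F^jm,
$$
with all $\alpha_{jl}$ in the maximal ideal of $R$.

Each geometric fiber of $\cH/T\cH$ is the quotient of $H^1(\cO)$ by an $f$-dimensional space spanned by $F$-fixed classes. So a fiber of $\cX$ has $p$-rank $f$ exactly when $F$ is nilpotent on this quotient, that is, when all the $\alpha_{j0}$ vanish. Put $R':=R/(\alpha_{00},\dots,\alpha_{d-1,0})$.

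Apply Lemma \ref{lem:variation} to $y=F^{d-1}m$. The exact form $\omega_y$ annihilates the image of $F$, so $\omega_y=-\mu\omega_0$ with $\mu\in k^\times$. Also $v_P=\sum_j\omega_j(P)F^jm$. On the Schiffer variation at $P$ we therefore have
$$d\alpha_{j0}=\mu\,\omega_0(P)\omega_j(P),\qquad d\alpha_{j1}=d\alpha_{j2}=0.$$
Letting $P$ vary, we see that the $d\alpha_{j0}$ are linearly independent on the span of the Schiffer variations. So $R'$ is regular, and in particular does not depend on $\chi$.

Choose $i$ such that $\chi(x_i)$ is a unit. The gluing unit at the $i$-th node is $\beta=(1+T)^u$ with $u\in\Z_p^\times$, and $\beta+\beta^{-1}\equiv2+u^2T^2\bmod T^3$. On the smoothing of this node we get
$$
d\alpha_{02}=\mu u^2\,\omega_0(P_i)\omega_0(Q_i)\ne0
$$
and, if $d\ge2$,
$$
d\alpha_{11}=\mu u\,\big(\omega_0(P_i)\omega_1(Q_i)-\omega_0(Q_i)\omega_1(P_i)\big)\ne0.
$$
These two differentials are nonzero and vanish on the Schiffer variations, so neither lies in the span of the $d\alpha_{j0}$. Hence $\alpha_{02}$ and, if $d\ge2$, $\alpha_{11}$ are nonzero in $R'$. For the same reason, no local equation of the boundary vanishes in $R'$. So the geometric generic fiber $X$ over $R'$ is smooth.

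Specialization gives a surjection $\Pi\to\Pi_Y$ of free pro-$p$ groups of rank $f$, which must be an isomorphism. So every character of $\Pi$ is one of our $\chi$. By \eqref{eq:Hchi}, the fiber of $\cH$ at $X$ is $H_\chi/T^3H_\chi$. Together with Lemma \ref{lem:square}, the above shows that $a(X)=1$, that $\ord_T\alpha_0=2$, and that $\ord_T\alpha_1=1$ if $d\ge2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general} and Corollary \ref{cor:MW}]
Let $S$ be a component of $\cM_g^f$, with closure $\overline S$ in $\overline\cM_g$. By \cite[Lemmas 3.2 (c) and 3.3]{AP}, there is a component of the $p$-rank $f-1$ stratum in genus $g-1$ such that $\overline S$ contains every curve obtained from one of its members by gluing two points. By induction and Lemma \ref{lem:anumber}, we may choose $C$ above so that $Y\in\overline S$. (For $d=1$, the curve $C$ is a supersingular elliptic curve.) Since $\Spec R'$ is irreducible, its generic point lies over that of $S$. So the geometric generic point of $S$ is good.

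After a generically finite base change, the maximal abelian \'etale cover of exponent $p^2$ spreads out over a dense open part of $S$. It remains the maximal such cover on each fiber, since the $p$-rank is constant. After shrinking further, the finitely many ranks in Remark \ref{rem:good} are constant. Thus there is a dense open $U\subseteq\cM_g^f$ consisting of good curves.

Let $X\in U(k)$. In \eqref{eq:decomp} for $G=\Gamma/\Gamma_n$, the factors not contributing to $D_{n-1}$ are those in which $\Gamma$ has exponent $p^n$. Their dimensions add up to $[\Gamma:\Gamma_n]-[\Gamma:\Gamma_{n-1}]$. So Theorem \ref{thm:general} follows from Theorem \ref{thm:good}.

For the corollary, note that the slopes of $D_n/D_{n-1}$ tend to $0$ and $1$, so they eventually avoid any given $s\in(0,1)$. A simple non-ordinary $A$ has such a slope. Its multiplicity in the Jacobian $J_n$ of $X_n$ is therefore eventually constant, and $A(k(X_n))/A(k)=\Hom(J_n,A)$.
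\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:generic}]
For a smooth curve $Z$, possibly disconnected, put $\sigma(Z):=\sum_s\min\{s,1-s\}$, summed over its slopes. This is twice the height of the Newton polygon at its midpoint. For a nodal curve, define $\sigma$ using the normalization.

The number $\sigma$ cannot decrease when a smooth curve specializes to a nodal curve over a complete discrete valuation ring of characteristic $p$. Indeed, the $p$-divisible group of the special generalized Jacobian lifts to the ring. The generic fiber of this lift is a subgroup, with \'etale quotient, of the $p$-divisible group of the generic Jacobian \cite[Chapter III, \S7]{FC}. Toric and \'etale parts contribute nothing to $\sigma$, so the claim follows from Grothendieck's specialization theorem \cite[Theorem 2.3.1]{Katz}.

Carry out the preceding construction over $\overline\FF_p$, for the given component. The assertion is unaffected by extending the algebraically closed ground field. We may therefore assume that $X$ is the geometric generic fiber over $R'$. Take for $x_1,\dots,x_f$ the loops in $\Pi=\Pi_Y$. The cover $X_G$ extends to an \'etale $G$-cover of $\cX$.

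Suppose that $x_i$ has order $p^n$ in $G$. Let $Y_i$ be obtained from $C$ by identifying only $P_i$ and $Q_i$. Theorem \ref{thm:deform}, applied to $Y_i$, gives a deformation $\cX_i$ over a regular ring $R_i'$ whose geometric generic fiber $X'$ is good, of genus $d+1$ and $p$-rank $1$. Lift the points $P_j,Q_j$ with $j\ne i$ to sections of $\cX_i$, and glue them in pairs. The result is a deformation of $Y$ whose generic fiber has $p$-rank $f$, so it is induced by a map $R'\to R_i'$.

The pro-$p$ fundamental group of $\cX_i$ is generated by $x_i$. So the $G$-cover pulls back on $X'$ to a disjoint union of $|G|/p^n$ copies of the $n$-th layer $X'_n$ of its $\Z_p$-tower. Thus $X_G$ specializes to a curve with this union as its normalization, and $\sigma(X_G)\le|G|p^{-n}\sigma(X_n')$.

The entries of $b^{\mathrm{gen}}$ sum to $2$. By Theorem \ref{thm:good}, each level $j$ with $p^j>2$ therefore contributes at most $4$ to $\sigma(X_n')$. The levels with $p^j\le2$ contribute at most $d$ each. Hence $\sigma(X_n')\le2d+4n$, which proves the inequality.

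Finally, if $\Gamma$ is not generated by torsion elements, then some $x_i$ has infinite order in $\Gamma$. Its order in $\Gamma/N$ tends to infinity, so the mean of $\min\{s,1-s\}$ over the slopes of $X_{\Gamma/N}$ tends to $0$. The last assertion follows by symmetry.
\end{proof}

\end{document}
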